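\documentclass[a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\title{Reconstructing expansions of abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{Thm}{Theorem}

\theoremstyle{definition}
\newtheorem{exm}[equation]{Example}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}

\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathcal A}
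\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bflambda}{\boldsymbol\lambda}
\newcommand{\ox}{\vec{x}}
\newcommand{\oc}{\vec{c}}

\begin{document}

\begin{abstract}
A non-split expansion of an abelian category is reconstructed from the
smaller category and one of its simple objects. This yields a short
proof, free of tilting theory, of the theorem of Chen and Krause that
characterizes coherent sheaves on weighted projective lines by iterated
expansions.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of Chen and Krause
\cite{CK2} on weighted projective lines. The theorem is phrased in
terms of \emph{expansions}. Informally, a non-split expansion is an
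exact embedding $\B\to\A$ of abelian categories which breaks one simple
object $S$ of $\B$ into two simple objects of $\A$, so that there is an
exact sequence
\[0\lto S_\rho\lto S\lto S_\la\lto 0.\]

The point of the proof is that $\A$ can be written down in terms of
$\B$ and $S$. Each object of $\A$ is the homology of a complex
$S_\rho^a\rightarrowtail B\twoheadrightarrow S_\la^b$ with $B$ in $\B$,
and such a complex amounts to a pair of morphisms
$S^a\rightarrowtail B\twoheadrightarrow S^b$ in $\B$. The morphisms of
$\A$ are just as easy to describe; see Theorem~\ref{th:recon}. Hence a
category has at most one non-split expansion at a given simple object.
For a weighted projective line there is an evident candidate, obtained
by raising one weight, and the following result drops out.

\begin{Thm}[Chen--Krause]
For a $k$-linear abelian category $\A$ over an arbitrary field $k$, the
following are equivalent:
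\begin{enumerate}
\item $\A\simeq\coh\bbX$ for a weighted projective line $\bbX$ over $k$
whose exceptional points are rational.
\item There is a chain of full subcategories
$\A^0\subseteq\dots\subseteq\A^r=\A$ with $\A^0\simeq\coh\bbP^1_k$, all
of whose steps are non-split expansions with associated division ring
$k$.
\end{enumerate}
\end{Thm}

We prove it as Theorem~\ref{th:char}, together with the recollements of
derived categories that accompany it in \cite[Thm.~4.2.1]{CK2}. For the
implication (2)~$\Rightarrow$~(1), the paper \cite{CK2} refers to
\cite[Thm.~6.8.1]{CK1}. The argument there passes through an axiomatic
description of $\coh\bbX$, going back to Lenzing \cite{L1}, and rests
on tilting theory and derived categories. Kussin \cite{Ku} has a
related structure theorem for weighted noncommutative curves, which are
again defined by axioms. Here no axioms have to be carried along the
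chain, and we use neither tilting objects, nor Serre duality, nor the
classification of sheaves. Besides generalities on quotient categories,
the equivalence of (1) and (2) needs only Serre's description of
$\coh\bbP^1_k$ by graded modules.

Several ingredients are borrowed. Three-term complexes as above are the
\emph{monads} of Horrocks \cite{H}, and lifting morphisms to monads by
the vanishing of Ext groups is a technique of Barth and Hulek
\cite{BH}. Beilinson \cite{B} used monads to describe glued categories
of perverse sheaves. The functors that change a weight are due to
Geigle and Lenzing \cite[\S9]{GL2} and appear in \cite[\S4.2]{CK2}. We
write them by means of Lenzing's \emph{$p$-cycles} \cite{L2}, as Ruan
does in \cite[\S3]{R}. The two lemmas of Section~\ref{se:prelim} are in
\cite{CK2}, and those on simple sheaves are well known \cite{GL1}; all
are proved here. What appears to be new is Theorem~\ref{th:recon} and
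its use in place of tilting theory.

Section~\ref{se:prelim} recalls the definition of an expansion and its
first consequences. The reconstruction is carried out in
Section~\ref{se:recon}, and Section~\ref{se:appl} applies it to
weighted projective lines.

\section{Preliminaries}\label{se:prelim}

We fix a field $k$. All categories, functors and equivalences are
$k$-linear, and $\Ext$ is taken in the sense of Yoneda. We write
$\add X$ for the category of direct summands of finite direct sums of
copies of $X$. The objects annihilated by a functor $F$ form the full
subcategory $\Ker F$, and $\Im F$ is the essential image.

\subsection{Expansions}

Let $i\colon\B\to\A$ be a fully faithful exact functor between abelian
categories. We regard $\B$ as a full subcategory of $\A$ and put
\begin{align*}
\C_\la={^\perp\B}&=\{A\in\A\mid\Hom_\A(A,\B)=0=\Ext^1_\A(A,\B)\},\\
\C_\rho=\B^\perp&=\{A\in\A\mid\Hom_\A(\B,A)=0=\Ext^1_\A(\B,A)\}.
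\end{align*}

\begin{defn}[\cite{CK2}]
One calls $i$ an \emph{expansion} when the following hold.
\begin{enumerate}
\item[(E1)] There are exact functors $i_\la$ and $i_\rho$, left and
right adjoint to $i$.
\item[(E2)] Each of $\C_\la$ and $\C_\rho$ is equivalent to the
category of finite dimensional vector spaces over a division ring.
\item[(E3)] $\Ext^2_\A(\C_\la,\C_\la)=0=\Ext^2_\A(\C_\rho,\C_\rho)$.
\end{enumerate}
The expansion is \emph{non-split} if $\C_\la\ne\C_\rho$.
\end{defn}

\begin{lem}\label{le:kernel}
Assume \textup{(E1)}. Then $\C_\la=\Ker i_\la$, and this category
contains the kernel and the cokernel of each unit $A\to i_\la A$.
Dually, $\C_\rho=\Ker i_\rho$ contains the kernel and the cokernel of
each counit $i_\rho A\to A$.
\end{lem}

\begin{proof}
By adjunction, $\Hom_\A(A,\B)=0$ if and only if $i_\la A=0$. In that
case any extension $0\to B\to E\to A\to 0$ with $B\in\B$ is split by
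$E\to i_\la E\cong B$. Thus $\C_\la=\Ker i_\la$. The exact functor
$i_\la$ inverts the unit, so it annihilates its kernel and cokernel.
\end{proof}

For an expansion, $\C_\la$ and $\C_\rho$ are therefore Serre
subcategories. By (E2) we have $\C_\la=\add S_\la$ and
$\C_\rho=\add S_\rho$ for simple objects $S_\la,S_\rho$ of $\A$ without
self-extensions. The \emph{associated division ring} is the $k$-algebra
$\End_\A(S_\la)$. In the non-split case $S_\la\not\cong S_\rho$, and we
have altogether
\begin{equation}\label{eq:vanish}
\begin{gathered}
\Hom_\A(\C_\la,\B)=\Hom_\A(\B,\C_\rho)=\Hom_\A(\C_\la,\C_\rho)
=\Hom_\A(\C_\rho,\C_\la)=0,\\
\Ext^1_\A(\C_\la,\B)=\Ext^1_\A(\B,\C_\rho)=\Ext^1_\A(\C_\rho,\C_\rho)=0.
\end{gathered}
\end{equation}

\begin{lem}\label{le:connect}
For a non-split expansion, $S=i_\la S_\rho$ is simple in $\B$ and
isomorphic to $i_\rho S_\la$. There is an exact sequence
$0\to S_\rho\to S\to S_\la\to 0$, and the $k$-spaces $\End_\B(S)$ and
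$\End_\A(S_\la)$ are isomorphic.
\end{lem}

\begin{proof}
By Lemma~\ref{le:kernel}, the unit yields an exact sequence
$0\to S_\rho\to S\to S_\la^m\to 0$. A subobject $B\subseteq S$ in $\B$
either meets $S_\rho$ trivially or contains it. Accordingly $B$ or
$S/B$ lies in $\B\cap\C_\la=0$, so $S$ is simple in $\B$. Applying
$i_\rho$ gives $S\cong(i_\rho S_\la)^m$, whence $m=1$. Finally,
\eqref{eq:vanish} gives
$\Hom_\A(S,S)\cong\Hom_\A(S,S_\la)\cong\Hom_\A(S_\la,S_\la)$.
\end{proof}

In this situation we speak of an expansion of $\B$ \emph{at} $S$.

\subsection{Adjoint functors and localization}\label{se:loc}

An exact functor between abelian categories induces a functor between
their bounded derived categories. If it respects given Serre
subcategories, it also induces an exact functor between the quotient
categories \cite{G}. In both cases natural transformations descend, and
with them units and counits. So an adjoint pair of such functors
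remains adjoint, and a fully faithful member of the pair remains fully
faithful.

For the statement on recollements we need the following standard fact;
see \cite[\S1.4]{BBD}, or \cite[Prop.~4.9.1]{Kr} and its dual. Let
$F\colon\T'\to\T$ be a fully faithful exact functor of triangulated
categories having a left adjoint $F_\la$ and a right adjoint. Then the
quotient functor $\T\to\T/\Im F$ has fully faithful adjoints on both
sides, so that $\T'\to\T\to\T/\Im F$ is a \emph{recollement}, and it
restricts to an equivalence $\Ker F_\la\simeq\T/\Im F$.

\section{Reconstruction of expansions}\label{se:recon}

In this section a non-split expansion of $\B$ at $S$ is described in
terms of $\B$ and $S$ alone. No finiteness conditions are imposed.

\subsection{Triples}

Let $\B$ be an abelian category and $S$ a simple object of $\B$.

\begin{defn}
A \emph{triple} $(B,U,N)$ consists of an object $B$ of $\B$ and two
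subobjects $U,N\subseteq B$ in $\B$ such that $U$ and $B/N$ belong to
$\add S$. A \emph{morphism} $(B,U,N)\to(B',U',N')$ is a morphism
$g\colon B\to B'$ with $gU\subseteq U'$ and $gN\subseteq N'$. It is
\emph{null} if $gN=0$ and $gB\subseteq U'$. The null morphisms form an
ideal, and $\E(\B,S)$ denotes the category of triples modulo this
ideal.
\end{defn}

\subsection{The homology of a triple}

Now let $\B\to\A$ be a non-split expansion at $S$. By
Lemma~\ref{le:connect}, each $X\in\add S$ has a subobject $X^\circ$ in
$\A$ with $X^\circ\in\C_\rho$ and $X/X^\circ\in\C_\la$. Because
$\Hom_\A(\C_\rho,\C_\la)=0$, this subobject is unique and is preserved
by all morphisms in $\add S$.

Given a triple $(B,U,N)$, define subobjects $L\subseteq U$ and
$K\supseteq N$ of $B$ by $L=U^\circ$ and $K/N=(B/N)^\circ$. They are
characterized by the conditions
\begin{equation}\label{eq:LK}
L,\ K/N\in\C_\rho\qquad\text{and}\qquad U/L,\ B/K\in\C_\la.
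\end{equation}
The composite $L\to B\to B/K$ vanishes by \eqref{eq:vanish}, so
$L\subseteq K$. We set
\[H(B,U,N)=K/L.\]
A morphism of triples $g$ satisfies $gL\subseteq L'$ and
$gK\subseteq K'$. Thus $H$ is a functor from triples to $\A$.

\begin{exm}
We have $H(B,0,B)=B$ for every $B\in\B$. Moreover $H(S,0,0)=S_\rho$,
$H(S,S,S)=S_\la$, and $H(S,S,0)=0$.
\end{exm}

\begin{thm}\label{th:recon}
Let $\B\to\A$ be a non-split expansion at $S$. Then $H$ induces an
equivalence $\E(\B,S)\xto{\sim}\A$.
\end{thm}

\begin{proof}
We use \eqref{eq:vanish} and \eqref{eq:LK} without further mention.

\emph{The functor $H$ is full.} Let $\phi\colon K/L\to K'/L'$ be given.
As $K$ is an extension of $K/N\in\C_\rho$ by $N\in\B$, we have
$\Ext^1_\A(K,L')=0$. Hence $\phi$ lifts to a morphism $K\to K'$, and
this extends to $g\colon B\to B'$ because $\Ext^1_\A(B/K,B')=0$. The
induced morphism $U\to B'/U'$ factors through $U/L\in\C_\la$, and the
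induced morphism $N\to B'/N'$ factors through $K'/N'\in\C_\rho$. So
both vanish. Thus $g$ is a morphism of triples, and $Hg=\phi$.

\emph{We have $Hg=0$ if and only if $g$ is null.} Suppose that $Hg=0$,
that is, $gK\subseteq L'$. Then $g$ maps $N\in\B$ into $L'\in\C_\rho$,
so $gN=0$. The induced morphism $B\to B'/U'$ factors through
$B/K\in\C_\la$, so $gB\subseteq U'$. Conversely, a null morphism
induces a morphism $B/N\to U'$ in $\add S$, and this sends
$(B/N)^\circ=K/N$ into $(U')^\circ=L'$.

\emph{The functor $H$ is dense.} Fix $A\in\A$, and let $L$, $I$, $C$ be
the kernel, image and cokernel of the counit $i_\rho A\to A$. Then
$L,C\in\C_\rho$ by Lemma~\ref{le:kernel}, so $\Ext^2_\A(C,L)=0$ by
(E3). The map $\Ext^1_\A(C,i_\rho A)\to\Ext^1_\A(C,I)$ is therefore
surjective, and we obtain a commutative diagram with exact rows.
\[\xymatrix@R=1.4pc{
0\ar[r]&i_\rho A\ar[r]\ar@{->>}[d]&K\ar[r]\ar[d]&C\ar[r]\ar@{=}[d]&0\\
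0\ar[r]&I\ar[r]&A\ar[r]&C\ar[r]&0}\]
It shows that $A\cong K/L$ and that $\Hom_\A(\C_\la,K)=0$. By
Lemma~\ref{le:kernel}, the unit embeds $K$ into $B=i_\la K$ with
$B/K\in\C_\la$.

Put $U=i_\la L$ and $N=i_\rho K$. These are subobjects of $B$, since
$i_\la$ and $i_\rho$ are exact. Both $U$ and $B/N\cong i_\rho(B/K)$ lie
in $\add S$ by Lemma~\ref{le:connect}, so $(B,U,N)$ is a triple. The
unit and the counit give inclusions $L\subseteq U$ and $N\subseteq K$
with $U/L\in\C_\la$ and $K/N\in\C_\rho$. Thus $L$ and $K$ satisfy
\eqref{eq:LK}, and $H(B,U,N)=K/L\cong A$.
\end{proof}

\section{Applications to weighted projective lines}\label{se:appl}

It remains to exhibit an expansion of $\coh\bbX$ at each simple sheaf
with endomorphism ring $k$. We work directly with graded modules.

\subsection{Sheaves and graded modules}

A \emph{weighted projective line} $\bbX=(\bbP^1_k,\bflambda,\bfp)$ is
given by $n\ge 0$ distinct rational points $\la_s=[\la_{s0}:\la_{s1}]$
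of $\bbP^1_k$ and integers $p_s\ge 1$. Put $f_s=\la_{s0}v-\la_{s1}u$.
The algebra
\[R=k[u,v,x_1,\dots,x_n]/(x_s^{p_s}-f_s\mid 1\le s\le n)\]
is graded by the abelian group $\bfL(\bfp)$ with generators
$\oc,\ox_1,\dots,\ox_n$ and relations $p_s\ox_s=\oc$, where $u,v$ have
degree $\oc$ and $x_s$ has degree $\ox_s$. Note that $R$ is finite and
free over $k[u,v]$. All modules are graded and finitely generated, and
shifting the grading by $\vec l$ gives the \emph{twist} $M(\vec l\,)$
of a module $M$. By definition, $\coh\bbX$ is the category of
$R$-modules modulo the Serre subcategory of those of finite length,
that is, of finite dimension \cite{GL1}. Adding or removing a point of
weight one changes neither $R$ nor its grading. If all weights are one,
then $\coh\bbX\simeq\coh\bbP^1_k$ by Serre's theorem \cite{S}.

Each degree is uniquely of the form $m\oc+\sum_s a_s\ox_s$ with
$0\le a_s<p_s$. Let $M_{\ge d}$ be the sum of the components of $M$
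with $m\ge d$. This is a submodule of finite codimension, it depends
exactly on $M$, and it vanishes for large $d$ precisely when $M$ is
finite dimensional. The definition of a quotient category therefore
gives
\begin{equation}\label{eq:hom}
\Hom_{\coh\bbX}(M,N)=\varinjlim_d\Hom_R(M_{\ge d},N_{\ge d}).
\end{equation}
In particular, a finite exact sequence of sheaves is represented, for
large $d$, by an exact sequence of truncated modules.

\subsection{Simple sheaves}

\begin{lem}\label{le:fibre}
Fix an index $j$ and put $T=R/x_jR$.
\begin{enumerate}
\item The sheaf $T$ is simple and $\End_{\coh\bbX}(T)=k$.
\item $\Ext^2_{\coh\bbX}(T,-)=0$.
\item If $x_jM$ is finite dimensional, then $M$ is isomorphic in
$\coh\bbX$ to a finite direct sum of sheaves $T(-a\ox_j)$ with
$0\le a<p_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a linear form $t$ with $k[u,v]=k[f_j,t]$. Since the points
$\la_s$ are distinct, there are scalars $c_s\ne 0$ such that
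\[T=k[t,x_s\mid s\ne j]/(x_s^{p_s}-c_st\mid s\ne j).\]
The monomials $t^m\prod_{s\ne j}x_s^{a_s}$ with $m\ge 0$ and
$0\le a_s<p_s$ form a basis of $T$, and their degrees are pairwise
distinct. Hence $T_{\ge d}=t^dT\cong T(-d\oc)$ for $d\ge 0$.

(1) A non-zero submodule of $T$ contains one of these monomials, hence
a power of $t$, and so has finite codimension. Thus $T$ is a simple
sheaf. Each $T_{\ge d}$ is a twist of $T$ and so has endomorphism ring
$k$. Now use \eqref{eq:hom}.

(2) A $2$-extension of sheaves ending in $T$ is represented by one of
modules ending in $T_{\ge d}\cong(R/x_jR)(-d\oc)$. This module has
projective dimension at most one, because $x_j^{p_j}=f_j$ is not a zero
divisor of $R$. So the extension is trivial.

(3) The sheaf $M\cong M/x_jM$ is a quotient of a finite direct sum of
twists of $T$. These are simple, so $M$ is itself such a sum.
Multiplication by $t$ and by $x_s$ for $s\ne j$ gives non-zero
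morphisms between simple sheaves, whence $T\cong T(\oc)$ and
$T\cong T(\ox_s)$. Thus only the twists listed are needed.
\end{proof}

\begin{lem}\label{le:rational}
Let $S$ be a simple sheaf with endomorphism ring $k$. After adding a
point of weight one if necessary, $S$ is isomorphic to a twist of
$R/x_jR$ for some $j$.
\end{lem}

\begin{proof}
By Schur's lemma, $\Hom_{\coh\bbX}(S,S(\oc))$ has dimension at most
one. So some non-zero linear form in $u,v$ acts as zero on $S$, and we
may assume that it is $f_j=x_j^{p_j}$. Then $x_j\colon S\to S(\ox_j)$
is not invertible, hence zero. Now apply Lemma~\ref{le:fibre}(3).
\end{proof}

\subsection{Raising a weight}

\begin{prop}\label{pr:raise}
Let $\bbX^+$ be obtained from $\bbX$ by replacing $p_j$ with $p_j+1$.
Then there is a non-split expansion $i\colon\coh\bbX\to\coh\bbX^+$ at
$T=R/x_jR$, and its associated division ring is $k$.
\end{prop}

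\begin{proof}
Write $p,x,\ox,f$ for $p_j,x_j,\ox_j,f_j$. Let $\La$ be the algebra and
$G$ the grading group that result from omitting the $j$th point. Then
$R=\La[x]/(x^p-f)$, and $\bbX^+$ has the algebra
$R^+=\La[x]/(x^{p+1}-f)$. An $R$-module $M$ gives $G$-graded
$\La$-modules $M^a=\bigoplus_{\vec g\in G}M_{\vec g+a\ox}$ with
$M^{a+p}=M^a(\oc)$. In this way an $R$-module is the same as a
\emph{$p$-cycle}
\[M^0\xto{\,x\,}M^1\xto{\,x\,}\cdots\xto{\,x\,}M^{p-1}\xto{\,x\,}M^0(\oc)\]
of $\La$-modules, continued periodically, in which any $p$ consecutive
maps compose to multiplication by $f$. Likewise, an $R^+$-module $N$ is
a $(p+1)$-cycle. Define functors by repeating $M^0$, by omitting $N^0$,
and by omitting $N^1$:
\begin{align*}
iM&=\bigl(M^0\xto{\,1\,}M^0\to M^1\to\cdots\to M^{p-1}\to M^0(\oc)\bigr),\\
i_\la N&=\bigl(N^1\to N^2\to\cdots\to N^p\xto{x^2}N^1(\oc)\bigr),\\
i_\rho N&=\bigl(N^0\xto{x^2}N^2\to\cdots\to N^p\to N^0(\oc)\bigr).
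\end{align*}
In a morphism $\phi\colon N\to iM$ the component $\phi^0=\phi^1x$ is
redundant, and the others form an arbitrary morphism $i_\la N\to M$. In
a morphism $\psi\colon iM\to N$ the component $\psi^1=x\psi^0$ is
redundant, and the others form an arbitrary morphism $M\to i_\rho N$.
So $i_\la$ and $i_\rho$ are left and right adjoint to $i$, and $i$ is
fully faithful as $i_\la iM=M$. The three functors are exact and
preserve finite dimensionality. By \S\ref{se:loc} they induce functors
on sheaves, with $i$ fully faithful, and (E1) holds.

Put $T^+=R^+/xR^+$. For $0\le a\le p$, the cycle $T^+(-a\ox)$ has
$\La/f\La$ in position $a$ and zero in the other positions from $0$ to
$p$. As a sheaf, it is annihilated by $i_\la$ exactly when $a=0$, and
by $i_\rho$ exactly when $a=1$. Now let $N$ be any sheaf annihilated by
$i_\la$ or by $i_\rho$. Then at most one of $N^0,\dots,N^p$ is infinite
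dimensional. Since $p+1\ge 2$, it follows that $xN$ is finite
dimensional. Lemmas~\ref{le:kernel} and \ref{le:fibre}(3) thus give
\[\C_\la=\add T^+\qquad\text{and}\qquad\C_\rho=\add T^+(-\ox).\]
These categories differ, and Lemma~\ref{le:fibre}(1) and (2) yield (E2)
and (E3), with division ring $k$. Finally, $i_\la(T^+(-\ox))=T$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{th:char}
A $k$-linear abelian category $\A$ has the form $\coh\bbX$, up to
equivalence, precisely when it admits a chain of full subcategories
$\A^0\subseteq\dots\subseteq\A^r=\A$ with $\A^0\simeq\coh\bbP^1_k$
whose steps are non-split expansions with associated division ring $k$.
Every step of such a chain gives rise to a recollement
\[\xymatrix@C=4pc{
\bfD^b(\A^l)\ar[r]&\bfD^b(\A^{l+1})\ar[r]\ar@<1.2ex>[l]\ar@<-1.2ex>[l]&
\bfD^b(\mod k).\ar@<1.2ex>[l]\ar@<-1.2ex>[l]}\]
\end{thm}

\begin{proof}
Given $\bbX$, start with all weights equal to one and raise them one
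step at a time. Proposition~\ref{pr:raise} provides a chain of length
$\sum_s(p_s-1)$.

For the converse we use induction on $r$, the case $r=0$ being clear.
Let $r>0$, and let $\A^{r-1}\to\A$ be an expansion at $S$. Then $S$ has
endomorphism ring $k$ by Lemma~\ref{le:connect}. By induction there is
an equivalence $\A^{r-1}\simeq\coh\bbX$. Composing it with a twist, we
may assume by Lemma~\ref{le:rational} that it takes $S$ to $T=R/x_jR$.
Now Proposition~\ref{pr:raise} and two applications of
Theorem~\ref{th:recon} give
\[\A\simeq\E(\A^{r-1},S)\simeq\E(\coh\bbX,T)\simeq\coh\bbX^+.\]

Finally, consider a step $i\colon\A^l\to\A^{l+1}$. By \S\ref{se:loc} it
induces a recollement whose third term is the kernel of $i_\la$ on
$\bfD^b(\A^{l+1})$. This kernel consists of the complexes with
cohomology in $\add S_\la$, so it is the triangulated subcategory
generated by $S_\la$. We know that $\End(S_\la)=k$ and
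$\Ext^1(S_\la,S_\la)=0$. As $\A^{l+1}$ is the category of sheaves on a
weighted projective line, Lemmas~\ref{le:rational} and
\ref{le:fibre}(2) give $\Ext^2(S_\la,-)=0$, and hence
$\Ext^m(S_\la,S_\la)=0$ for all $m\ge 1$. So $-\otimes_kS_\la$
identifies $\bfD^b(\mod k)$ with the kernel.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} W. Barth and K. Hulek, Monads and moduli of vector
bundles, Manuscripta Math. {\bf 25} (1978), 323--347.

\bibitem{B} A. A. Beilinson, How to glue perverse sheaves, in {\it
$K$-theory, arithmetic and geometry}, 42--51, Lecture Notes in Math.,
1289, Springer, Berlin, 1987.

\bibitem{BBD} A. A. Beilinson, J. Bernstein and P. Deligne, Faisceaux
pervers, Ast\'erisque {\bf 100} (1982), 5--171.

\bibitem{CK1} X.-W. Chen and H. Krause, Introduction to coherent
sheaves on weighted projective lines, arXiv:0911.4473.

\bibitem{CK2} X.-W. Chen and H. Krause, Expansions of abelian
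categories, J. Pure Appl. Algebra {\bf 215} (2011), 2873--2883;
arXiv:1009.3456.

\bibitem{G} P. Gabriel, Des cat\'egories ab\'eliennes, Bull. Soc. Math.
France {\bf 90} (1962), 323--448.

\bibitem{GL1} W. Geigle and H. Lenzing, A class of weighted projective
curves arising in representation theory of finite-dimensional algebras,
in {\it Singularities, representation of algebras, and vector bundles},
265--297, Lecture Notes in Math., 1273, Springer, Berlin, 1987.

\bibitem{GL2} W. Geigle and H. Lenzing, Perpendicular categories with
applications to representations and sheaves, J. Algebra {\bf 144}
(1991), 273--343.

\bibitem{H} G. Horrocks, Vector bundles on the punctured spectrum of a
local ring, Proc. London Math. Soc. (3) {\bf 14} (1964), 689--713.

\bibitem{Kr} H. Krause, Localization theory for triangulated
categories, in {\it Triangulated categories}, 161--235, London Math.
Soc. Lecture Note Ser., 375, Cambridge Univ. Press, Cambridge, 2010.

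\bibitem{Ku} D. Kussin, Weighted noncommutative regular projective
curves, arXiv:1412.0290.

\bibitem{L1} H. Lenzing, Hereditary Noetherian categories with a
tilting complex, Proc. Amer. Math. Soc. {\bf 125} (1997), 1893--1901.

\bibitem{L2} H. Lenzing, Representations of finite-dimensional algebras
and singularity theory, in {\it Trends in ring theory (Miskolc, 1996)},
71--97, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{R} S. Ruan, Recollements and ladders for weighted projective
lines, arXiv:1907.07194.

\bibitem{S} J.-P. Serre, Faisceaux alg\'ebriques coh\'erents, Ann. of
Math. (2) {\bf 61} (1955), 197--278.

\end{thebibliography}
\end{document}
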